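\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}

\title{Counting the non-zero decimal digits of $2^n$ and $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the decimal expansion of $2^n$ has at least $(\log n)^2/2000$
non-zero digits for every sufficiently large $n$. The previous lower bound was
of order $\log n$. We obtain the same estimate for $n!$, where the previous
bound was of order $\log n\,\log\log\log n$. Both results follow from a bound
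on how unevenly the prime factors of an integer $b$ can divide the value at $b$
of a sparse polynomial. The proof is elementary and effective.
\end{abstract}

\maketitle

\section*{Introduction}

Showing that a number defined by multiplication has many non-zero digits is a
classical problem in number theory. Write $t_b(N)$ for the number of non-zero
digits of a positive integer $N$ in base $b$. The sum of the digits lies
between $t_b(N)$ and $(b-1)\,t_b(N)$, so the two quantities have the same order.
The standard example is the decimal expansion of $2^n$. It is expected to look
random, and in particular $t_{10}(2^n)$ should grow linearly with $n$.

Much less is known. That $t_{10}(2^n)$ tends to infinity appears in
W.~Sierpi\'nski's problem book of 1970~\cite{Sie70}, and it is also a case of a
theorem of H.G.~Senge and E.G.~Straus~\cite{SeSt73}. In 1980,
C.L.~Stewart~\cite{Ste80} used linear forms in logarithms to prove that
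$t_b(a^n)\gg \log n/\log\log n$ whenever $\log a/\log b$ is irrational. For
powers of two in base ten a divisibility argument does slightly better. In the
form given by D.G.~Radcliffe~\cite{Rad16,Rad25} it yields
$$
t_{10}(2^n)>\frac{\log n}{\log 4}.
$$
We know of no earlier bound of larger order than $\log n$ that holds for all
$n$. We show that the growth is superlogarithmic, and in fact at least
quadratic in $\log n$:

\begin{mainthm}\label{powers}
There is an effectively computable $n_0$ such that
$$
t_{10}(2^n)\ge \frac{(\log n)^2}{2000}\qquad\text{for all } n\ge n_0 .
$$
More generally, for $n\ge n_0$ every positive multiple of $2^n$ or of $5^n$
which is not a multiple of $10$ has at least $(\log n)^2/2000$ non-zero digits
among its last $n$ decimal digits.
\end{mainthm}

Here and below $\log$ is the natural logarithm. The gain is in the order of
growth; the constant has not been optimized.

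\medskip
Let us recall where the logarithmic bound comes from. Suppose that $N>0$ is
divisible by $2^n$ and not by $5$, and number its digits from the right,
starting at $0$. Let $1\le M\le n/4$ and let $h$ be the remainder of $N$ modulo
$10^{4M}$. Then $h$ is a non-zero multiple of $2^{4M}$, so that
$$
h\ge 16^M>10^M .
$$
Hence there is a non-zero digit at some position in $[M,4M)$, and we collect one
digit for each power of $4$ up to $n$. This is a \emph{gap principle}, of the
kind used by F.~Cucker, P.~Koiran and S.~Smale~\cite{CKS99} and by
H.W.~Lenstra Jr.~\cite{Len99} to find the roots of sparse polynomials. It says
nothing once the ratios of consecutive positions are close to~$1$.

We prove that, for a suitable constant $\Theta$, the interval $[M,\Theta M)$
contains not just one but $\gg\log M$ non-zero digits. If there were fewer,
Dirichlet's theorem would provide a large $D$ such that all their positions are
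close to multiples of $D$. After truncating $N$ and shifting it a little, we
could then write it in the large base $w=10^D$ as
$$
h+T(w),
$$
where $h$ comes from the digits below position $M$, about which we assume
nothing, and $T\in\Z[x]$ has coefficients which are tiny compared with $w$.
For polynomials with tiny coefficients, any two consecutive powers of $w$ are
separated by a gap. Applying this remark to two auxiliary polynomials, we find
first that $T$ agrees to a high order with an algebraic function of some degree
$d$, and then that the factor $2^D$ of $w$ must be close to $w^{1/d}$ on the
logarithmic scale. This is impossible, because $\log 2/\log 10$ is not the
reciprocal of an integer.

Each of these steps has a precedent. Reducing the exponents of a lacunary
polynomial modulo a well-chosen integer is a device used by M.~Filaseta,
K.~Ford and S.~Konyagin~\cite{FFK00}. The auxiliary polynomials are those of
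K.~Mahler's method~\cite{Mah29}. The last step is an elementary instance of the
principle of V.G.~Sprind\v{z}uk~\cite{Spr83} and E.~Bombieri~\cite{Bom83} that
the value of a function at a rational point of a curve is shared proportionally
among the zeros of the function. The closest Diophantine result that we know is
due to P.~Corvaja and U.~Zannier~\cite{CoZa02}, who proved the transcendence of
values of power series with Hadamard gaps by means of the subspace theorem. We
use neither the subspace theorem nor linear forms in logarithms.

\bigskip
The argument works for other bases and for arbitrary integer coefficients in
place of digits. Fix $b\ge 2$. For a prime $p$ dividing $b$ and an integer
$N\ne0$ set
$$
\nu_p(N):=\frac{\ord_p(N)}{\ord_p(b)},\qquad
\delta_b(N):=\max_{p\mid b}\nu_p(N)-\min_{p\mid b}\nu_p(N),
$$
where $\ord_p$ is the $p$-adic valuation. We call $\delta_b(N)$ the
\emph{imbalance} of $N$; for instance $\delta_{10}(2^n)=n$. We denote by
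$\|f\|$ the sum of the absolute values of the coefficients of a polynomial $f$.

\begin{mainthm}\label{imbalance}
Let $b$ be a positive integer with $\omega\ge2$ distinct prime factors. There is
an explicit integer $\Theta=\Theta(b)$ with the following property. If
$f\in\Z[x]$ has at most $t$ non-zero terms, $f(b)\ne0$, and $\|f\|\le b^\lambda$
for an integer $\lambda\ge1$, then
$$
\delta_b(f(b))<\lambda\cdot\Theta^{\,2\sqrt t+\omega+2}.
$$
For $b=10$ one can take $\Theta=248^4$.
\end{mainthm}

The classical argument gives a bound which is exponential in $t$ instead of
$\sqrt t$.

\medskip
Factorials give a second application. F.~Luca~\cite{Luc02} proved that
$t_b(n!)\gg\log n$, and C.~Sanna~\cite{San15} improved this to
$t_b(n!)\gg\log n\,\log\log\log n$. Their results hold in every base. Ours is
stronger but puts a condition on the base, which is met by every squarefree
composite number.

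\begin{maincor}\label{factorials}
For each $b\ge2$ there is an effective constant $c(b)>0$, with $c(10)=1/2000$,
such that the following statements hold.
\begin{itemize}
\item[(i)] If the numbers $(p-1)\ord_p(b)$, for the primes $p$ dividing $b$, are
not all equal, then $t_b(n!)\ge c(b)\,(\log n)^2$ for all large $n$.
\item[(ii)] If $a$ is a positive integer with $\delta_b(a)>0$, for instance if
some but not all of the primes dividing $b$ divide $a$, then
$t_b(a^n)\ge c(b)\,(\log n)^2$ for all large $n$.
\end{itemize}
\end{maincor}

The same bounds hold for the number of runs of equal digits, see
Corollary~\ref{digits}.

\bigskip
These results leave the conjectured linear growth of $t_{10}(2^n)$ open.
Dirichlet's theorem can align only $O(\log M)$ positions of size $M$, so the
method stops at $(\log n)^2$. Can one reach $n^\varepsilon$ for some
$\varepsilon>0$? The method also needs two primes in the base which behave
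differently. It gives nothing for $3^n$ in base $2$, or for $n!$ in base $2$ or
$12$, and it would be interesting to obtain the bound $(\log n)^2$ in those
cases too.

\medskip
Section~\ref{prelim} collects some estimates for polynomials and constructs the
auxiliary polynomials. Section~\ref{gaps} contains the gap theorem for numbers of
the form $h+T(w)$. In Section~\ref{counting} we bring a sparse expansion into
this form and deduce the three statements above.

\section{Norms and auxiliary polynomials}\label{prelim}

All polynomials have integer coefficients, and $\|\cdot\|$ always denotes the
$\ell^1$-norm of the vector of coefficients. It satisfies
$\|FG\|\le\|F\|\,\|G\|$.

\subsection{Factors, resultants and values}

If $Q$ divides a non-zero polynomial $P$ in $\Z[x,y]$, then
\begin{equation}\label{factor}
\|Q\|\le 2^{\deg_x(P)+\deg_y(P)}\,\|P\| .
\end{equation}
Indeed, the Mahler measure $\mathcal M$ is multiplicative, is at least $1$ on
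non-zero integer polynomials, and satisfies
$\mathcal M(F)\le\|F\|\le2^{\deg_x(F)+\deg_y(F)}\mathcal M(F)$,
see~\cite{Mah62}.

\medskip
Let $\mathcal O$ be $\Z$ or $\Z[x]$. Let $F\in\mathcal O[y]$ have degree
$r\ge1$ and leading coefficient $f_r$, and let $G\in\mathcal O[y]$ have degree at
most $s$, where $s\ge0$. We write $\Res_{r,s}(F,G)\in\mathcal O$ for the
determinant of the Sylvester matrix with $s$ rows of coefficients of $F$ and $r$
rows of coefficients of $G$. It belongs to the ideal of $\mathcal O[y]$
generated by $F$ and $G$, and
\begin{equation}\label{product}
\Res_{r,s}(F,G)=f_r^{\,s}\prod_{F(\alpha)=0}G(\alpha),
\end{equation}
the roots being counted with multiplicity. Expanding the determinant gives
\begin{equation}\label{resultant}
\|\Res_{r,s}(F,G)\|\le\|F\|^s\,\|G\|^r .
\end{equation}

\medskip
The gap principle will be used in the following form.

\begin{lem}\label{gap}
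Let $w=uv$ with $u,v$ coprime positive integers, and let $F\in\Z[x]$ satisfy
$\|F\|<u$. If $u^m$ divides $F(w)$, then $x^m$ divides $F$. In particular,
$F(w)\ne0$ if $F\ne0$.
\end{lem}

\begin{proof}
We may assume that $F=x^e(c+xG)$ with $G\in\Z[x]$ and $c$ a non-zero integer.
Then $F(w)=u^ev^e(c+wG(w))$. If $m>e$, then $u$ divides $v^ec$ and hence $c$,
which contradicts $0<|c|<u$. So $m\le e$. For the last assertion, note that $0$
is divisible by every power of $u$.
\end{proof}

Thus for a polynomial of small norm, divisibility of its value by $u^m$ forces
divisibility by $v^m$ as well.

\subsection{Two uses of the box principle}

\emph{Dirichlet's theorem} states that for real numbers
$\alpha_1,\dots,\alpha_k$ and an integer $\Theta\ge2$, there are integers
$q,n_1,\dots,n_k$ with
$$
1\le q\le\Theta^k\qquad\text{and}\qquad |q\alpha_i-n_i|\le 1/\Theta
\quad\text{for } 1\le i\le k .
$$
For $k=0$ we take $q=1$.

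\emph{Siegel's lemma}~\cite[Lem.~2.9.1]{BoGu06} states that a system of $m$
homogeneous linear equations in $n>m$ unknowns, with integer coefficients of
absolute value at most $B$, where $B\ge1$, has a non-zero integer solution whose
entries have absolute value at most $(nB)^{m/(n-m)}$.

\begin{lem}\label{auxiliary}
Let $J\ge2$ and $L\ge1$ be integers, let $T\in\Z[x]$ and set
$A:=\max\{\|T\|,2^L\}$. Let $1\le d\le J$ be an integer, let
$U\in\{JL,J^2L\}$ and set $m:=dU(1-1/J)$. Then there is a non-zero
$P\in\Z[x,y]$ such that
$$
\deg_x(P)<U,\qquad \deg_y(P)<d,\qquad \|P\|\le A^{3J^2},\qquad
x^m\mid P(x,T(x)).
$$
\end{lem}

\begin{proof}
The last condition consists of $m$ linear equations in the $n:=dU$ coefficients
of $P$, and $m/(n-m)=J-1$. The coefficients of these equations are coefficients
of the powers $T^j$ with $j<d$, so they are bounded by $B:=A^{J-1}$. Since
$A\ge2$ we have
$$
n\le J^3L\le4^J2^L\le A^{2J+1},
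$$
and so $nB\le A^{3J}$. Siegel's lemma gives a solution with
$\|P\|\le n\,(nB)^{J-1}\le A^{3J^2}$.
\end{proof}

\section{A gap theorem with an arbitrary constant term}\label{gaps}

Lemma~\ref{gap} does not apply to $h+T(x)$ when the constant $h$ is larger than
$u$. We now show that a weaker form of it survives when $h$ is as large as a
high power of $w$. The relative size of $u$ and $w$ then plays a role.

\begin{defn}
Let $0<\rho<1$. A positive integer $J$ is \emph{admissible} for $\rho$ if
$$
\Big|\rho-\frac1d\Big|\ge\frac4J\qquad\text{for all integers } d\ge1 .
$$
\end{defn}

If $\rho$ is not the reciprocal of an integer, then every large $J$ is
admissible. Letting $d$ tend to infinity, we see that an admissible $J$
satisfies $\rho\ge4/J$, and in particular $J\ge5$.

\begin{thm}\label{gapthm}
Let $w=uv$ with $u,v\ge2$ coprime integers, write $u=w^\rho$, and let $J$ be
admissible for $\rho$. Let $L\ge1$ and $h$ be integers, let $T\in\Z[x]$, and set
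$$
N:=h+T(w),\qquad A:=\max\{\|T\|,2^L\}.
$$
Suppose that
\begin{itemize}
\item[(a)] $w\ge A^{2J^4}$;
\item[(b)] $|h|\le w^L$;
\item[(c)] $\gcd(N,v^m)\le w^L$ for all $m\ge1$.
\end{itemize}
Then $u^{J^3L}$ does not divide $N$.
\end{thm}

Condition (a) and the inequality $\rho\ge4/J$ give
\begin{equation}\label{small}
w>u\ge A^{8J^3}>A^{7J^3},
\end{equation}
so Lemma~\ref{gap} is available for all polynomials of norm at most $A^{7J^3}$.
We begin by showing that in a counterexample, $T$ would be close to an algebraic
function.

\begin{lem}\label{curve}
Under the hypotheses of Theorem~\ref{gapthm}, suppose that $u^{J^3L}$ divides
$N$. Then there is an irreducible $Q\in\Z[x,y]$ with
$$
\deg_x(Q)<JL,\qquad 1\le\deg_y(Q)<J,\qquad \|Q\|\le A^{4J^2},
$$
such that $Q(w,-h)=0$ and $x^{J^3L}$ divides $Q(x,T(x))$.
\end{lem}

\begin{proof}
Since $T(w)\equiv-h \pmod N$, every $F\in\Z[x,y]$ satisfies
\begin{equation}\label{congruence}
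F(w,-h)\equiv F(w,T(w))\pmod{u^{J^3L}} .
\end{equation}
Let $P_0$ be the polynomial given by Lemma~\ref{auxiliary} for $d=J$ and $U=JL$,
so that $m=J(J-1)L$. Then $w^m$ divides $P_0(w,T(w))$. By~\eqref{congruence},
the integer $P_0(w,-h)$ is divisible by
$$
u^m=w^{\rho J(J-1)L}\ge w^{4(J-1)L}\ge w^{2JL}.
$$
On the other hand, (b) and \eqref{small} give
$$
|P_0(w,-h)|\le\|P_0\|\,w^{JL-1}\,w^{(J-1)L}<w^{2JL}.
$$
Therefore $P_0(w,-h)=0$. Let $Q$ be an irreducible factor of $P_0$ in $\Z[x,y]$
which vanishes at $(w,-h)$. It inherits the degree bounds of $P_0$, and
by~\eqref{factor}
$$
\|Q\|\le2^{JL+J}A^{3J^2}\le A^{2J+3J^2}\le A^{4J^2}.
$$
It does not lie in $\Z[x]$, because then Lemma~\ref{gap} would give $Q(w)\ne0$.

Finally, the polynomial $Q(x,T(x))$ has norm at most $\|Q\|A^J\le A^{5J^2}$, and
its value at $w$ is divisible by $u^{J^3L}$ by~\eqref{congruence}. By
Lemma~\ref{gap} it is divisible by $x^{J^3L}$.
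\end{proof}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
Suppose that $u^{J^3L}$ divides $N$. Take $Q$ as in Lemma~\ref{curve} and set
$$
d:=\deg_y(Q),\qquad U:=J^2L,\qquad m:=dU(1-1/J).
$$
Let $P$ be the polynomial given by Lemma~\ref{auxiliary} for these parameters.
As $m<J^3L$, we have
\begin{equation}\label{both}
P(w,T(w))\equiv Q(w,T(w))\equiv0\pmod{w^m}.
\end{equation}

We first check that $P$ and $Q$ remain coprime when $x$ is set equal to $w$. By
Gauss's lemma $Q$ is irreducible in $\Q(x)[y]$, and $P$ is non-zero of smaller
degree in $y$. Hence $R:=\Res_{d,d-1}(Q,P)\in\Z[x]$ is non-zero, and
by~\eqref{resultant}
$$
\|R\|\le\|Q\|^{d-1}\|P\|^d\le A^{7J^3}.
$$
By Lemma~\ref{gap}, neither $R$ nor the coefficient of $y^d$ in $Q$ vanishes at
$w$. Thus $Q(w,y)$ has degree $d$ and, by~\eqref{product}, $P(w,y)$ does not
vanish at any of its complex roots. One of these roots is $-h$, so we can write
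$$
Q(w,y)=(y+h)\,G(y)
$$
with $G\in\Z[y]$ of degree $d-1$. From \eqref{factor} and \eqref{small} we get
\begin{equation}\label{sizes}
\|P(w,y)\|\le\|P\|\,w^{U-1}\le w^U,\qquad
\|G\|\le2^d\,\|Q\|\,w^{JL-1}\le w^{JL}.
\end{equation}
We now compare $P(w,y)$ with each of the two factors of $Q(w,y)$.

\smallskip
\emph{The factor $y+h$.} The integer $P(w,-h)$ is non-zero, and it is divisible
by $u^m$ because of \eqref{congruence} and \eqref{both}. By (b) and
\eqref{sizes} its absolute value is at most $w^{U+dL}$. Hence
\begin{equation}\label{upper}
\rho\,m\le U+dL .
\end{equation}

\smallskip
\emph{The factor $G$.} Set $S:=\Res_{d-1,d-1}(G,P(w,y))$ if $d\ge2$, and $S:=G$
if $d=1$. In both cases $S$ is a non-zero integer which belongs to the ideal of
$\Z[y]$ generated by $G$ and $P(w,y)$. By \eqref{resultant} and \eqref{sizes},
$$
|S|\le w^{(d-1)U+dJL}.
$$
The polynomial $(y+h)\,S$ then belongs to the ideal generated by $Q(w,y)$ and
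$P(w,y)$. Evaluating at $y=T(w)$ and using~\eqref{both}, we find that $v^m$
divides $NS$. By (c) this gives $|S|\ge v^mw^{-L}=w^{(1-\rho)m-L}$. Hence
\begin{equation}\label{lower}
(1-\rho)\,m\le(d-1)U+dJL+L .
\end{equation}

\smallskip
Dividing \eqref{upper} and \eqref{lower} by $dU=dJ^2L$ we obtain
$$
\rho\Big(1-\frac1J\Big)\le\frac1d+\frac1{J^2},\qquad
(1-\rho)\Big(1-\frac1J\Big)\le1-\frac1d+\frac1J+\frac1{J^2}.
$$
It follows that
$$
\Big|\rho-\frac1d\Big|\le\frac2J+\frac1{J^2}<\frac4J,
$$
which contradicts the admissibility of $J$.
\end{proof}

The condition on $\rho$ cannot be omitted. Fix $J$, take $v=u+1$, $h=-u$ and
$L=1$, and let $T$ be the truncation modulo $x^{J^3}$ of the series
$x-x^2+2x^3-\cdots\in\Z[[x]]$ which solves $y^2+y=x$. Then
$$
(T(w)-u)(T(w)+u+1)=T(w)^2+T(w)-w\equiv0\pmod{w^{J^3}}.
$$
The second factor is prime to $u$, so $N=T(w)-u$ is divisible by $u^{J^3}$.
Moreover $N$ is prime to $v$, and (a), (b) and (c) all hold when $u$ is large.
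In this example $\rho$ tends to $1/2$.

\section{Counting the digits of unbalanced integers}\label{counting}

From now on $b$ is a fixed base with $\omega\ge2$ distinct prime factors. If
$b=b_1b_2$ with $b_1,b_2\ge2$ coprime, then $b$ is not a power of $b_1$, so
$\log b_1/\log b$ is not the reciprocal of an integer. We fix an integer $J$
which is admissible for all of these finitely many ratios, and we define
$$
\Theta:=(2J)^4 .
$$
For $b=10$ the ratios are $0.30102\ldots$ and $0.69897\ldots$. The least distance
from one of them to the reciprocal of an integer is
$$
\frac13-\frac{\log2}{\log10}=0.03230\ldots>\frac4{124}=0.03225\ldots,
$$
so we can take $J=124$ and $\Theta=248^4$.

\subsection{The exponents in one interval}

We first treat an interval $[M,\Theta M)$ which separates the numbers
$\nu_p(f(b))$ into two non-empty groups. By an exponent of $f$ we mean the degree
of one of its non-zero terms.

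\begin{prop}\label{window}
Let $b=b_1b_2$ with $b_1,b_2\ge2$ coprime, and let $M,\lambda\ge1$ be integers.
Let $f\in\Z[x]$ satisfy $\|f\|\le b^\lambda$ and $f(b)\ne0$, and suppose that
$$
\nu_p(f(b))\ge\Theta M\quad\text{for } p\mid b_1,\qquad
\nu_p(f(b))<M\quad\text{for } p\mid b_2 .
$$
If $k$ is the number of exponents of $f$ in $[M,\Theta M)$, then
$M<\Theta^{2k+3}\lambda$.
\end{prop}

\begin{proof}
Suppose that $M\ge\Theta^{2k+3}\lambda$. Write $f=\sum_e a_ex^e$ and let
$e_1,\dots,e_k$ be its exponents in $[M,\Theta M)$. By Dirichlet's theorem there
are integers $1\le q\le\Theta^k$ and $n_1,\dots,n_k$ with
$$
\Big|\frac{q\,e_i}M-n_i\Big|\le\frac1\Theta .
$$
In particular $0\le n_i\le\Theta q$. Set $D:=\lfloor M/q\rfloor$. Since
$M\ge\Theta^3q^2\lambda$, we have
\begin{equation}\label{D}
D\ge\Theta^3q\lambda\qquad\text{and}\qquad M/2\le qD\le M .
\end{equation}
The remainders $r_i:=e_i-n_iD$ are small:
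$$
|r_i|\le\Big|e_i-\frac{n_iM}q\Big|+n_i\Big(\frac Mq-D\Big)
\le\frac M{q\Theta}+\Theta q\le\frac{2D}\Theta+\frac D{\Theta^2}\le\frac{3D}\Theta .
$$
Let $r$ be the largest of the $|r_i|$, with $r=0$ if $k=0$. We define
$$
w:=b^D,\qquad u:=b_1^D,\qquad v:=b_2^D,\qquad L:=4q,
$$
$$
h:=b^r\sum_{e<M}a_eb^e,\qquad
T:=\sum_{i=1}^k a_{e_i}\,b^{\,r+r_i}\,x^{n_i}\in\Z[x].
$$
Then $J$ is admissible for $\log u/\log w=\log b_1/\log b$, and
\begin{equation}\label{truncation}
N:=h+T(w)=b^r\sum_{e<\Theta M}a_eb^e\equiv b^rf(b)\pmod{b^{\,r+\Theta M}}.
\end{equation}

Let us verify the hypotheses of Theorem~\ref{gapthm}. By~\eqref{D}, both
$\lambda+2r$ and $L$ are at most $8D/\Theta=D/(2J^4)$. As
$\|T\|\le b^{\lambda+2r}$ and $2^L\le b^L$, this proves~(a). It also shows that
$r+\lambda\le D\le M$. Since $w^L=b^{4qD}\ge b^{2M}$, we obtain
$$
|h|\le b^{\,r+\lambda+M}\le w^L,
$$
which is~(b). For $p\mid b_2$, the congruence~\eqref{truncation} gives
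$\nu_p(N)=r+\nu_p(f(b))<2M$. So $\gcd(N,v^m)$ divides $b_2^{2M}$ for all $m$,
and (c) follows.

On the other hand, \eqref{truncation} shows that $b_1^{\Theta M}$ divides $N$.
Since $J^3LD=4J^3qD\le\Theta M$, the integer $N$ is divisible by $u^{J^3L}$.
This contradicts Theorem~\ref{gapthm}.
\end{proof}

\subsection{The imbalance of a sparse polynomial}

Consider the disjoint intervals
$$
I_j:=[\Theta^j\lambda,\ \Theta^{j+1}\lambda),\qquad j\ge0 .
$$
Whenever Proposition~\ref{window} applies to $I_j$, it gives $j\le 2k+2$, so this
interval contains at least $j/2-1$ exponents. It remains to add up these
contributions.

\begin{proof}[Proof of Theorem~\ref{imbalance}]
We first reduce to the case where $b$ does not divide $f(b)$. Write
$f=\sum_ea_ex^e$, let $b^\mu$ be the largest power of $b$ dividing $f(b)$, and
consider
$$
\widetilde f:=\sum_{e<\mu}a_eb^{\,e-\mu}+\sum_{e\ge\mu}a_ex^{e-\mu}.
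$$
We have $\widetilde f(b)=f(b)/b^\mu\in\Z$, so the first sum is an integer. Thus
$\widetilde f$ lies in $\Z[x]$, has at most $t$ non-zero terms, and satisfies
$\|\widetilde f\|\le\|f\|$ and $\delta_b(\widetilde f(b))=\delta_b(f(b))$.
Replacing $f$ by $\widetilde f$, we may assume that the least of the numbers
$\nu_p:=\nu_p(f(b))$ lies in $[0,1)$. It is then enough to bound the largest one,
which we call $\nu$.

There is nothing to prove if $\nu<\lambda$. Otherwise let $s\ge0$ be the integer
with $\nu\in I_s$. Call an index $0\le j<s$ \emph{good} if $I_j$ contains none of
the $\nu_p$, and let $g$ be the number of good indices. The least $\nu_p$ lies
below all of $I_0,\dots,I_{s-1}$ and the largest lies above them, so
$$
g\ge s-(\omega-2).
$$
For a good $j$, let $b_1$ be the product of the $p^{\ord_p(b)}$ with
$\nu_p\ge\Theta^{j+1}\lambda$, and set $b_2:=b/b_1$. Both factors are at least
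$2$, and Proposition~\ref{window} applies with $M=\Theta^j\lambda$. Hence $f$ has
at least $j/2-1$ exponents in $I_j$.

List the good indices as $j_0<\dots<j_{g-1}$, so that $j_i\ge i$. If $g\ge3$,
then
$$
t\ge\sum_{i=2}^{g-1}\Big(\frac i2-1\Big)=\frac{(g-3)(g-2)}4\ge\frac{(g-3)^2}4 .
$$
In all cases $g\le2\sqrt t+3$. Therefore $s+1\le2\sqrt t+\omega+2$, and the
theorem follows from $\nu<\Theta^{s+1}\lambda$.
\end{proof}

\subsection{Powers and factorials}

We now let $f$ be the polynomial whose coefficients are the digits of an integer.
By a \emph{run} we mean a maximal block of consecutive equal digits.

\begin{cor}\label{digits}
Let $0<c<(2\log\Theta)^{-2}$. There is an effectively computable $\delta_0$,
depending only on $b$ and $c$, such that the expansion in base $b$ of every
positive integer $N$ with $\delta_b(N)\ge\delta_0$ has at least
$c\,(\log\delta_b(N))^2$ non-zero digits and at least $c\,(\log\delta_b(N))^2$
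runs.
\end{cor}

\begin{proof}
Suppose that $f$ has at most $t$ non-zero coefficients, each of absolute value at
most $b-1$, and that $f(b)\ne0$ has imbalance $\delta>0$. Then
$\|f\|\le(b-1)t\le b^t$, and Theorem~\ref{imbalance} with $\lambda=t$ gives
$$
\log\delta<(2\sqrt t+\omega+2)\log\Theta+\log t .
$$
Hence, as $\delta$ tends to infinity,
$$
t\ge\big((2\log\Theta)^{-2}-o(1)\big)(\log\delta)^2,
$$
with an effective error term that depends only on $b$.

Let $f_N$ be the polynomial whose coefficients are the digits of $N$. The first
assertion follows by taking $f=f_N$ and $t=t_b(N)$. If $N$ has $\varrho$ runs,
then $(x-1)f_N$ has at most $\varrho+1$ non-zero coefficients, each of absolute
value at most $b-1$. Its value at $b$ is $(b-1)N$, which has the same imbalance
as $N$. This gives the second assertion.
\end{proof}

For $b=10$ we have $(2\log\Theta)^2=(8\log248)^2<1946$, so
Corollary~\ref{digits} holds with $c=1/1950$.

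\begin{proof}[Proof of Theorem~\ref{powers}]
Let $N$ be a positive multiple of $2^n$ which is not a multiple of $10$, with
$n\ge1$, and let $N'$ be its remainder modulo $10^n$. Then $N'$ is divisible by
$2^n$ and not by $5$, so $N'>0$ and $\delta_{10}(N')\ge n$. We conclude by
applying Corollary~\ref{digits} to $N'$. The same argument with $2$ and $5$
exchanged covers the multiples of $5^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{factorials}]
Either hypothesis implies that $b$ has at least two distinct prime factors. By
Legendre's formula,
$$
\nu_p(n!)=\frac n{(p-1)\ord_p(b)}+O(\log n).
$$
So in case (i) we have $\delta_b(n!)=\kappa n+O(\log n)$ for some $\kappa>0$,
which equals $3/4$ for $b=10$. In case (ii) we have
$\delta_b(a^n)=n\,\delta_b(a)$. In both cases the logarithm of the imbalance is
$\log n+O(1)$. By Corollary~\ref{digits} we can take for $c(b)$ any positive
number less than $(2\log\Theta)^{-2}$.
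\end{proof}

\end{document}
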